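\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}.\ }{\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\e}{\varepsilon}
\newcommand{\remark}{\medskip\noindent{\bf Remark.\ }}

\begin{document}

\title{Optimal total variation bounds for quasi-equilibrium distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov population model that is certain to die out may first spend a long
time in apparent equilibrium. Barbour \& Pollett (2012) approximated its
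distribution during this period by the equilibrium distribution of the process
that is returned to a fixed state~$s$ on extinction. We determine how large the
error in this approximation can be. Assuming only that excursions from~$s$ have
finite mean length, we prove a bound that holds at all times, needs no
truncation of the state space, and implies theirs up to a constant factor. In
the limit in which $s$ has small equilibrium probability, we find the worst case
error exactly. It is an explicit functional of the heat kernel on the circle,
and is attained by an almost deterministic cycle. For Ricker's model, the
general bound gives the precise range of times over which the approximation
holds.
\end{abstract}

{\it Running head:} Optimal quasi-equilibrium bounds

\section{Introduction}

Consider a population in a habitat of area~$A$, whose size $X(t)$ evolves as a
birth and death process with rates
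\begin{equation}\label{ricker}
  q_{j,j+1} = jbe^{-\alpha j/A},\qquad q_{j,j-1} = jd,\qquad j\ge1,
\end{equation}
where $b>d>0$ and $\alpha>0$. This is a stochastic form of Ricker's model.
Extinction is certain but, if $A$ is large, it is preceded by a very long period
of stable fluctuation. The classical description of such behaviour is the
quasi-stationary distribution of Darroch \& Seneta (1965). It is of limited help
here, because the process has infinitely many such distributions (van Doorn
1991).

Barbour \& Pollett (2012) [BP], extending their work of 2010, proposed a
substitute that is available for general absorbing Markov chains. On extinction,
the process is restarted with a distribution~$\mu$, as in Ferrari, Kesten,
Mart\'{\i}nez \& Picco (1995), and the equilibrium distribution~$\pi^\mu$ of this
returned process is used as the approximation. Write $\pi^s$ for $\pi^\mu$ when
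$\mu$ is the point mass at a state~$s$. Theorem~2.3 of [BP] bounds the total
variation distance between $\pi^\mu$ and~$\pi^s$, and their Theorem~2.4 bounds
that between $\pi^s$ and the distribution $\law_s(X(t))$ of the process started
in~$s$. Both theorems require the probability of reaching~$s$ to be bounded below
over all initial states, and both involve a truncation of the state space. The
second has an error term of order $t^{-1/2}$ with a large coefficient, so that,
for~\eqref{ricker}, it is informative only when $t\gg A^2(\log A)^3$.

More is known for particular classes of processes. Chazottes, Collet \&
M\'el\'eard (2016, 2019) and Hou, Yan \& Zhou (2026) give sharp estimates of the
approach to quasi-stationarity for birth and death processes with large carrying
capacity. Barbour, Brightwell \& Luczak (2025) prove cutoff for density dependent
processes in any dimension, which greatly sharpens the application to such
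processes in [BP]. For general finite chains, Fernandez, Manzo, Nardi, Scoppola
\& Sohier (2016) obtain explicit metastability estimates, but take a bound on the
thermalization time as a hypothesis. That time is the main difficulty. Hitting
times determine mixing times for reversible chains (Aldous 1982, Oliveira 2012,
Peres \& Sousi 2015), but in general they do so only after averaging over time,
because a chain may be nearly periodic. Coupling gives rates of convergence for
regenerative processes (Lindvall 2002, Zverkina 2016), with constants that depend
on the smoothness of the distribution of the cycle length.

In this paper, we find the best general bound in terms of three quantities: the
probability $a:=\pi^s(s)$, the mean time~$H$ that the returned process takes to
reach~$s$ from equilibrium, and the extinction rate~$\lambda$, which is the
reciprocal of the mean time to extinction from~$s$. We show that, for all $t>0$
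and for a universal constant $c>0$,
\begin{equation}\label{intro1}
  \dtv(\law_s(X(t)),\pi^s)\ \le\ 2\lambda t + 32H/t + 2e^{-ca^2t/32H}.
\end{equation}
None of the three terms can be improved, except in its constants. The full result
also covers the case $H=\infty$, and times of the order of $1/\lambda$ and beyond.
We then show that, if $\vartheta_u$ is the density of the normal distribution
$N(0,u)$ reduced modulo~$1$,
\begin{equation}\label{intro2}
  \dtv(\law_s(X(t)),\pi^s)\ \le\
  \int_0^1\bigl(1-e^{-\lambda t}\vartheta_{a^2t/2H}(x)\bigr)^+dx + \e_0(a),
\end{equation}
where $\e_0$ is a universal function with $\e_0(a)\to0$ as $a\to0$. The integral is
attained in the limit, for all values of $a^2t/2H$ and~$\lambda t$. Small values
of~$a$ are the rule for large populations; in~\eqref{ricker}, $a$ is of order
$A^{-1/2}$.

The general bounds, Theorems \ref{return} and~\ref{main}, are established in
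Section~\ref{s:return}. Section~\ref{s:worst} contains the exact worst case,
Theorem~\ref{sharp}, together with the examples showing optimality. In
Section~\ref{s:bd}, we apply Theorem~\ref{main} to the process~\eqref{ricker}, for
which it reduces the requirement $t\gg A^2(\log A)^3$ to $t\gg1$.

\section{Bounds for the return approximation}\label{s:return}

Let $C$ be a countable set with at least two elements. Let $X$ be a
non-explosive Markov jump process on $C\cup\{0\}$, with finite jump rates
$q_k:=\sum_{j\ne k}q_{kj}$, for which $0$ is absorbing. Given $s\in C$, let $\tau$
be the first time at which $X$ jumps into $\{s,0\}$, and put
\[
  T_k := \E_k\tau,\qquad p_k := \pr_k[X(\tau)=s].
\]
The following is assumed throughout.

\medskip\noindent{\bf Condition C}.\ {\sl Every state of $C$ can be reached
from~$s$, and $T_s<\infty$.}

\medskip\noindent
If $C$ is irreducible, this is Condition~B(ii) of [BP]. Their Condition~B(i),
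that $p:=\inf_kp_k>0$, is not needed. We allow $p_s=1$.

Let $X^\mu$ be the process that is restarted with distribution~$\mu$ whenever it
reaches~$0$, and write $X^s$ when $\mu=\delta_s$. Started in~$s$, the path
of~$X^s$ consists of independent cycles of mean length~$T_s$. Each is a stay
in~$s$, exponentially distributed with mean $1/q_s$, followed by an independent
excursion, whose length we denote by~$Y$. An excursion is {\it fatal\/} if it ends
in~$0$; a jump from $s$ to~$0$ counts as a fatal excursion of length zero. We
construct $X$ by following $X^s$ until the end of its first fatal excursion. The
equilibrium distribution of~$X^s$ is
$\pi^s(k)=T_s^{-1}\E_s\int_0^\tau {\bf1}[X(t)=k]\,dt$, and we set
\[
  a := \pi^s(s) = 1/(q_sT_s),\qquad \lambda := (1-p_s)/T_s .
\]

The dependence on the return distribution can be settled by an elementary
renewal argument.

\begin{theorem}\label{return}
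Let $\mu$ be a distribution on $C$ such that
\[
  m_\mu := \frac{\sum_{k\ne s}\mu(k)T_k}{\mu(s)+\sum_{k\ne s}\mu(k)p_k}\ <\ \infty .
\]
Then $\dtv(\pi^\mu,\pi^s)\le \lambda m_\mu/(1+\lambda m_\mu)$, and no smaller
function of $\lambda$ and $m_\mu$ is a valid bound.
\end{theorem}

\begin{proof}
Started with distribution~$\mu$, the process $X^\mu$ makes independent attempts to
reach~$s$. The numerator of $m_\mu$ is the mean duration of an attempt, and the
denominator is its probability of success. By Wald's identity, the mean time
needed is~$m_\mu$. A cycle of~$X^\mu$ consists of a cycle of~$X^s$, followed by
such a sequence of attempts if the excursion is fatal. Hence
\[
  \pi^\mu = (\pi^s+\lambda m_\mu\,\omega)/(1+\lambda m_\mu),
\]
where $\omega$ is the normalized mean occupation measure of the attempts. This
gives the bound. For its optimality, take $C=\{s,1\}$ and $\mu=\delta_1$, with
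rates $q_{s0}=\lambda(1+\e m)$, $q_{s1}=\e$ and $q_{1s}=1/m$. Then $m_\mu=m$ and
$\omega=\delta_1$, whereas $\pi^s\to\delta_s$ as $\e\to0$.
\end{proof}

\remark
If $\sum_k\mu(k)T_k\le MT_s$, the bound is at most $(1-p_s)M/p$. This is half of
one of the three terms in Theorem~2.3 of [BP], and the two terms that arise from
truncation have disappeared.

\medskip
We next consider the distributions $P_t:=\law_s(X(t))$ and $R_t:=\law_s(X^s(t))$.
Define
\[
  \psi(x) := T_s^{-1}\pr_s[Y>x],\qquad
  G(x) := a+T_s^{-1}\E_s\{Y;\,Y\le x\},\qquad x\ge0 .
\]
Thus $G$ is the distribution function of the length of the excursion in progress
in equilibrium, this length being zero when the process is in~$s$. Let $Z$ be the
time until $X^s$, started with distribution~$\pi^s$, is first in~$s$. Averaging
over a cycle gives $\pr[Z>x]=T_s^{-1}\E_s(Y-x)^+$. Hence the distribution
$\gamma_\infty$ of~$Z$ has an atom~$a$ at zero and density $\psi$ on $(0,\infty)$.
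Put
\[
  H := \E Z=\sum_{k\ne s}\pi^s(k)T_k=\frac{\E_sY^2}{2T_s},\qquad
  H(t) := \E\{Z\wedge t\}\le H .
\]
Even if $H=\infty$, we have $H(t)/t\to0$ as $t\to\infty$. Since
$\pr[Z>y]\ge(1-y/x)(1-G(x))$ for $y\le x$,
\begin{equation}\label{GH}
  1-G(x)\ \le\ 2H(x)/x .
\end{equation}

Fix any $h>0$ such that $G(h)\ge7/8$. By~\eqref{GH}, $h=16H$ will do if
$H<\infty$. The time scale for the approach to quasi-equilibrium is
\begin{equation}\label{Theta}
  \Theta := \biggl(\int_0^h\frac{\sqrt{\psi(x)+1/h}}{G(x)}\,dx\biggr)^2,
  \qquad\text{which satisfies}\quad h\le\Theta\le 2h/a^2 .
\end{equation}
The inequalities follow from $a\le G\le1$, $\int\psi\le1$ and Cauchy--Schwarz.

Let $aF(x)$ be the expected time that $X^s$, started in~$s$, spends in~$s$
during $[0,x]$. Then
\begin{equation}\label{F}
  F(y+x)-F(y)\ \le\ F(x)\ \le\ \tfrac87(x+h).
\end{equation}
The first inequality is the strong Markov property. For the second, the process
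in equilibrium spends an expected time $a(x+h)$ in~$s$ during $[0,x+h]$. This is
at least $\pr[Z\le h]\,aF(x)$, and $\pr[Z\le h]\ge G(h)$. Fatal excursions begin at
rate $q_s(1-p_s)=\lambda/a$ while the process is in~$s$, and so
\begin{equation}\label{kill}
  \dtv(P_t,R_t)\ \le\ \lambda F(t).
\end{equation}
It remains to bound
\[
  \Delta(t) := \dtv(R_t,\pi^s),
\]
which is non-increasing; we set $\Delta(t):=1$ for $t<0$. Two lemmas are needed.

The first constructs a regeneration time with a smooth distribution. Write
$\|\cdot\|$ for the total variation norm of a signed measure, so that
$\dtv(\nu_1,\nu_2)=\frac12\|\nu_1-\nu_2\|$. If the distributional derivative $\nu'$
of a finite measure $\nu$ is a finite signed measure, then, for any probability
measure~$\chi$,
\begin{equation}\label{shift}
  \|\nu-\nu*\chi\|\ \le\ \|\nu'\|\int|y|\,\chi(dy).
\end{equation}
Given $m>0$, let $\Lambda$ be exponentially distributed with mean $am$,
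independently of~$X^s$. Let $\xi$ be the time at which $X^s$, started in~$s$, has
spent a total time $\Lambda$ in~$s$, and let $\rho:=\law(\xi)$. Then $X^s(\xi)=s$
and $\E\xi=m$. Define
\[
  n(y) := \frac{3\sqrt{\psi(y)+1/m}}{\sqrt m\,G(y)},\qquad I(x) := \int_0^xn(y)\,dy ,
\]
and note that $n$ is non-increasing.

\begin{lemma}\label{smooth}
Let $J\subset(0,\infty)$ be a Borel set with $\psi_J:=T_s^{-1}\pr_s[Y\in J]>0$, and let
$\chi_J:=\law_s(Y\,|\,Y\in J)$. Then, for all $x>0$,
\begin{align*}
 {\rm(i)}&\quad \|\rho-\rho*\chi_J\|\ \le\ \sqrt{\pi/(m\psi_J)}\,;\\
 {\rm(ii)}&\quad \|(\rho*\gamma_\infty)'\|\ \le\ 2/m\,;\\
 {\rm(iii)}&\quad \|\rho-\rho*\gamma_\infty\|\ \le\ 3I(x)+2(1-G(x))\,;\\
 {\rm(iv)}&\quad \|\rho-\rho*\delta_x\|\ \le\ 7I(x).
\end{align*}
\end{lemma}

\begin{proof}
Given $\Lambda$, the time $\xi$ is $\Lambda$ plus the lengths of a Poisson number of
excursions. The number $N$ of these with length in~$J$ is Poisson with mean
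$\beta:=\Lambda\psi_J/a$. Their lengths have distribution $\chi_J$, independently of
everything else, so that convolution with $\chi_J$ replaces $N$ by $N+1$. Given
$\Lambda$, we have $\|\law(N)-\law(N+1)\|=\E|1-N/\beta|\le\beta^{-1/2}$. Since
$\E\Lambda^{-1/2}=\sqrt{\pi/(am)}$, Part~(i) follows.

Let $\gamma_x$ be the measure with an atom $a$ at zero and density
$\psi(y)-\psi(x)$ on $0<y<x$. It has mass $G(x)$, and $\gamma_x\le\gamma_\infty$. The
Laplace transforms of $\gamma_x$ and $\rho$ satisfy
\[
  z\hat\gamma_x(z)=az+T_s^{-1}\E_s\{1-e^{-zY};\,Y\le x\},\qquad
  \hat\rho(z)=\frac1{1+mz\hat\gamma_\infty(z)} .
\]
It follows that
\begin{equation}\label{deriv}
  (\rho*\gamma_x)' = m^{-1}(\delta_0-\rho)-\psi(x)\bigl(\rho-\rho*\chi_{(x,\infty)}\bigr),
\end{equation}
where the last term is absent if $\psi(x)=0$ or $x=\infty$. This proves Part~(ii).

Now put $\bar\gamma_x:=\gamma_x/G(x)$ and $\rho_x:=\rho*\bar\gamma_x$. By
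\eqref{deriv}, Part~(i) and Cauchy--Schwarz,
\[
  \|\rho_x'\|\ \le\ \frac{2/m+\sqrt{\pi\psi(x)/m}}{G(x)}\ \le\ n(x).
\]
The mean of $\bar\gamma_x$ is at most $x/2$, because $\psi$ is non-increasing. We
compare both $\rho_y$ and $\rho_{2y}$ with $\rho*\bar\gamma_y*\bar\gamma_{2y}$. Then
\eqref{shift} gives
\[
  \|\rho_y-\rho_{2y}\|\ \le\ y\,n(y)+\tfrac12y\,n(2y)\ \le\ 3\int_{y/2}^yn(v)\,dv .
\]
As $y\to0$, we have $G(y)\to a$, and so $\|\rho_y-\rho\|\to0$. Adding over $y=2^{-j}x$,
$j\ge1$, we obtain $\|\rho-\rho_x\|\le3I(x)$. Part~(iii) follows, since
$\|\bar\gamma_x-\gamma_\infty\|\le2(1-G(x))$. Finally,
$\|\rho-\rho*\delta_x\|\le2\|\rho-\rho_x\|+x\,n(x)\le7I(x)$.
\end{proof}

\remark
The compound Poisson description of~$\xi$ is classical (Kingman 1972), and so is
the use of Poisson jumps for smoothing in Part~(i); see Schilling \& Wang (2011).
The measure $\rho*\gamma_\infty$ is the equilibrium transform of~$\rho$, which Pek\"oz
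\& R\"ollin (2011) use for exponential approximation. The sum over dyadic scales
is a form of Dudley's (1967) chaining.

\medskip
The second lemma turns a bound at one time into a bound at all times. It is an
analytic version of the familiar repetition of coupling attempts (Lindvall 2002).

\begin{lemma}\label{boost}
Suppose that $\Delta(t_0)\le\theta/2$, where $0<\theta\le1/2$. Then, for all $t>0$ and
$0<\e<1$,
\[
  \Delta(t)\ \le\ \theta^{\lfloor(1-\e)t/(t_0+h)\rfloor}+\frac{16H(t)}{\e t}.
\]
\end{lemma}

\begin{proof}
Let $Z_k$ be the time until $X^s$, started in~$k$, is first in~$s$. By the strong
Markov property, $\dtv(\law_k(X^s(y)),\pi^s)\le\E\Delta(y-Z_k)$. For $t\ge t_0$,
\[
  R_t-\pi^s=\sum_k\{R_{t_0}(k)-\pi^s(k)\}\{\law_k(X^s(t-t_0))-\pi^s\},
\]
and hence
\[
  \Delta(t)\le\int\Delta(t-t_0-x)\,\omega(dx),\qquad
  \omega:=\sum_k|R_{t_0}(k)-\pi^s(k)|\,\law(Z_k).
\]
The measure $\omega$ has mass at most~$\theta$. Moreover $\omega\le\law(Z)+\law(Z')$, where
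$Z'$ is the time from $t_0$ until $X^s$, started in~$s$, is next in~$s$. We decompose
according to the start of the current excursion, and cut $[0,t_0]$ into intervals
of length at most~$h$. By \eqref{F}, this gives
\begin{align*}
  \pr[Z'>h+y]&=\int_0^{t_0}\psi(h+y+t_0-x)\,dF(x)\\
  &\le\ F(h)\sum_{j\ge1}\psi(y+jh)\ \le\ \tfrac{16}7\,\pr[Z>y],\qquad y\ge0 .
\end{align*}
Let $V$ have the distribution of $(x-h)^+$ under $\omega/\theta$, with any missing mass
put at zero. Then $\theta\,\pr[V>y]\le4\,\pr[Z>y]$, and
\begin{equation}\label{renewal}
  \Delta(t)\ \le\ \theta\,\E\Delta(t-t_0-h-V),\qquad t\ge t_0 .
\end{equation}

Let $S_j$ be the sum of $j$ independent copies of~$V$, let
$l:=\lfloor(1-\e)t/(t_0+h)\rfloor$, and define
$\Delta_j:=\E\{\Delta(t-j(t_0+h)-S_j);\,S_j\le\e t\}$. For $j<l$, the argument of $\Delta$ is
at least $t_0$ on the event $\{S_j\le\e t\}$. Thus \eqref{renewal} gives
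$\Delta_j\le\theta(\Delta_{j+1}+\pr[S_{j+1}>\e t])$, and so
\[
  \Delta(t)=\Delta_0\ \le\ \theta^l+\sum_{j\ge1}\theta^j\,\pr[S_j>\e t].
\]
Now $\pr[S_j>\e t]\le j\,\E\{V\wedge t\}/(\e t)\le4jH(t)/(\theta\e t)$, and
$\sum_{j\ge1}j\theta^{j-1}\le4$.
\end{proof}

\begin{theorem}\label{main}
There is a universal constant $c>0$ such that, under Condition~C and for all
$t>0$,
\begin{equation}\label{main1}
  \dtv(\law_s(X(t)),\pi^s)\ \le\ 2\lambda t+\frac{32H(t)}t+2e^{-ct/\Theta}\ =:\ \eta(t).
\end{equation}
Furthermore, for all $t\ge t'>0$,
\begin{equation}\label{main2}
  \dtv\bigl(\law_s(X(t)),\ e^{-\lambda t}\pi^s+(1-e^{-\lambda t})\delta_0\bigr)\ \le\ 4\eta(t').
\end{equation}
\end{theorem}

\begin{proof}
Fix $B\subset C$, and let $\phi(y):=R_{t-y}(B)$ for $0\le y\le t$, with $\phi(y):=0$
otherwise. Started in~$s$, the process $X^s$ is again in~$s$ at time~$\xi$. Started in
equilibrium, it is in~$s$ at a stopping time with distribution $\rho*\gamma_\infty$.
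Hence
\[
  R_t(B)\le\int\phi\,d\rho+\pr[\xi>t],\qquad \pi^s(B)\ge\int\phi\,d(\rho*\gamma_\infty).
\]
If $m\ge h$, then $I(h)\le3\sqrt{\Theta/m}$. From Lemma~\ref{smooth}(iii) and Markov's
inequality, we thus have
\[
  \Delta(t)\ \le\ \tfrac92\sqrt{\Theta/m}+\tfrac18+m/t .
\]
Taking $m=72^2\Theta$ and $t_0=16m$ gives $\Delta(t_0)\le1/4$. Lemma~\ref{boost} with
$\theta=\e=1/2$ now yields
\begin{equation}\label{Delta}
  \Delta(t)\ \le\ 2e^{-ct/\Theta}+32H(t)/t,
\end{equation}
with $c=4\times10^{-6}$. If $t\ge2h$, then $\lambda F(t)\le2\lambda t$ by~\eqref{F}, and
\eqref{main1} follows from~\eqref{kill}. If $t<2h\le2\Theta$, then $\eta(t)\ge1$.

For~\eqref{main2}, let $\bar P_t$ be the distribution of $X(t)$ when $X(0)$ has
distribution~$\pi^s$, and put $D_t:=P_t-\bar P_t$. If $\lambda>0$, the mean number of
cycles up to extinction is $1/(1-p_s)$, so that $\pi^s=\lambda\int_0^\infty P_y\,dy$
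on~$C$. Therefore
\begin{equation}\label{green}
  \bar P_t=\pi^s-\lambda\int_0^tP_y\,dy\qquad\text{on }C,
\end{equation}
and this also holds if $\lambda=0$. In particular, $\dtv(\bar P_t,\pi^s)\le\lambda t$.
Since $\|D_y\|$ is non-increasing, it follows that
$\frac12\|D_y\|\le\eta(t')+\lambda t'\le\frac32\eta(t')$ for all $y\ge t'$. Substituting
$P_y=\bar P_y+D_y$ into \eqref{green}, and solving the resulting linear equation,
we find that
\[
  P_t-\{e^{-\lambda t}\pi^s+(1-e^{-\lambda t})\delta_0\}
   = D_t-\lambda\int_0^te^{-\lambda(t-y)}D_y\,dy
\]
on~$C$. The identity extends to $C\cup\{0\}$, because both sides have total mass
zero. Splitting the integral at~$t'$, we see that half the norm of the right hand
side is at most $\frac32\eta(t')+\lambda t'+\frac32\eta(t')\le4\eta(t')$.
\end{proof}

The bound \eqref{intro1} is the case $h=16H$ of~\eqref{main1}, in view
of~\eqref{Theta}. By~\eqref{main2}, the distance between $\law_s(X(t))$ and $\pi^s$ is
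within $4\eta(t')$ of $1-e^{-\lambda t}$ for all $t\ge t'$. The end of the period of
quasi-equilibrium is thus identified for each individual process. Other initial
states $k\ne s$ are handled by conditioning at time~$\tau$. For $t\ge2t'$, this gives
\[
  \dtv\bigl(\law_k(X(t)),\ p_ke^{-\lambda t}\pi^s+(1-p_ke^{-\lambda t})\delta_0\bigr)
  \ \le\ T_k/t'+5\eta(t').
\]

\remark
In [BP], a set $C_\zeta\ni s$ is chosen with $\pi^s(C\setminus C_\zeta)\le\zeta(1-p_s)$.
With $T_\zeta^+:=\sup_{k\in C_\zeta}T_k$ and $B_\zeta:=q_sT_\zeta^+/p$, their Theorem~2.4
gives, for $t\ge16T_\zeta^+/p$, a bound that is at least
\begin{equation}\label{BP}
  (1-p_s)(2t/T_s+\zeta+1/p)+DB_\zeta\sqrt{T_\zeta^+/(pt)},
\end{equation}
where $D$ is a universal constant. Now $H(t)\le\zeta(1-p_s)t+T_\zeta^+$. If
$\zeta(1-p_s)\le1/32$, we can thus take $h=32T_\zeta^+$, by~\eqref{GH}, and then
$\Theta\le64(q_sT_s)^2T_\zeta^+\le64B_\zeta^2T_\zeta^+$. Hence
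\[
  \eta(t)\ \le\ (1-p_s)(2t/T_s+32\zeta)+32T_\zeta^+/t+2\exp\{-ct/(64B_\zeta^2T_\zeta^+)\}.
\]
If $\zeta(1-p_s)>1/32$, then \eqref{BP} exceeds $1/32$. So Theorem~\ref{main} implies
their bound, up to a universal factor, for all choices of $C_\zeta$ at once.

\remark
If $T^+:=\sup_kT_k<\infty$, take $h=16T^+$. By \eqref{Delta} and Markov's inequality,
$\sup_k\dtv(\law_k(X^s(t)),\pi^s)\le1/4$ when $t$ is a large enough universal multiple
of~$\Theta$. By the usual submultiplicativity, the term $32H(t)/t$ can then be omitted
from~$\eta(t)$, at the cost of a smaller~$c$. This applies in particular when
leaving a finite set $C'\ni s$ is treated as extinction, as in Theorem~2.5 of
[BP]. The resulting bound \eqref{main1} also holds for the original process, which
gives each subset of~$C'$ at least as much probability as the killed process does.

\section{The worst case}\label{s:worst}

For $u>0$ and $w\ge0$, define
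\[
  \vartheta_u(x):=\sum_{j\in\mathbb Z}\frac{e^{-(x+j)^2/2u}}{\sqrt{2\pi u}},\qquad
  \EE(u,w):=\int_0^1\bigl(1-e^{-w}\vartheta_u(x)\bigr)^+dx .
\]
By Jensen's inequality, $\EE$ is non-increasing in~$u$, and $\EE(u,w)\ge1-e^{-w}$. It
extends continuously to $[0,\infty]^2$, with $\EE(0,w)=\EE(u,\infty)=1$ and
$\EE(\infty,w)=1-e^{-w}$. The Fourier series of $\vartheta_u$ shows that
\begin{equation}\label{Easymp}
  \EE(u,0)\ \sim\ (2/\pi)\,e^{-2\pi^2u},\qquad u\to\infty .
\end{equation}
We shall use the following form of Esseen's mean central limit theorem (Chen,
Goldstein \& Shao 2011, Chapter~3). A sum of independent random variables, each
taking values in $[0,\beta]$, is within Wasserstein distance $3\beta$ of the normal
distribution with the same mean and variance.

\begin{theorem}\label{sharp}
{\rm(i)} There is a function $\e_0$, with $\e_0(a)\to0$ as $a\to0$, such that, for every
process satisfying Condition~C with $H<\infty$, and for all $t>0$,
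\[
  \dtv(\law_s(X(t)),\pi^s)\ \le\ \EE\Bigl(\frac{a^2t}{2H},\lambda t\Bigr)+\e_0(a).
\]
{\rm(ii)} For any $u>0$ and $w\ge0$, there is a sequence of processes, with $C$ finite
and irreducible, and of times~$t$, along which $a\to0$, $a^2t/2H\to u$, $\lambda t\to w$ and
$\dtv(\law_s(X(t)),\pi^s)\to\EE(u,w)$.
\end{theorem}

\begin{proof}
For Part~(i), we scale time so that $2H=1$, and take $h=8$. By compactness, it is
enough to consider a sequence of processes and times along which $a\to0$,
$a^2t\to u\in[0,\infty]$ and $\lambda t\to w\in[0,\infty]$, and to show that
$\limsup\dtv(P_t,\pi^s)\le\EE(u,w)$. All limits below are taken along this sequence.
We may assume that $u>0$ and $w<\infty$, so that $t\to\infty$ and $\lambda\to0$. The
distributions $G$ have mean $2H=1$, so we may also assume that they converge weakly
to a limit~$G_\infty$. Let $L$ be the smallest point in its support. Then $L\le1$.

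If $u=\infty$, then $\Theta\le16/a^2=o(t)$. If $L=0$, then $\liminf G(\delta)>0$ for each
$\delta>0$. Since $\sqrt\Theta\le\sqrt{2\delta}/a+4/G(\delta)$ for $\delta\le8$, we again have
$\Theta=o(t)$. In either case $\eta(\sqrt{\Theta t}\,)\to0$, and \eqref{main2} gives
$\dtv(P_t,\pi^s)\to1-e^{-w}\le\EE(u,w)$.

From now on, $u<\infty$ and $L>0$. Then
\begin{equation}\label{limits}
  G(L/2)\to0,\qquad
  \psi(L/2)=\int_{(L/2,\infty)}\frac{dG(y)}y\ \to\ \psi_\infty:=\int\frac{dG_\infty(y)}y\in(0,1/L].
\end{equation}
Fix $0<\e<1/4$, let $\rho$ be as in Lemma~\ref{smooth} with $m=\e^2t$, and let $U$ be
the uniform distribution on $[0,L)$.

\medskip\noindent{\it Step 1: $\rho$ is almost periodic, with period $L$.}
Since $I(y)\le3a^{-1}\sqrt{y(1+y/m)/m}$ and $a^2m\to\e^2u$, Lemma~\ref{smooth}(iv) shows
that
\begin{equation}\label{holder}
  \|\rho-\rho*\delta_y\|\ \le\ K\sqrt{|y|}\qquad\text{for all real }y,
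\end{equation}
where $K$ does not vary along the sequence. For $J=(L-\delta,L+\delta)$, with $0<\delta<L$,
we have $\liminf\psi_J>0$, because $L$ is in the support of~$G_\infty$. By
Lemma~\ref{smooth}(i) and~\eqref{holder},
$\limsup\|\rho-\rho*\delta_L\|\le K\sqrt\delta$. Hence
\begin{equation}\label{period}
  \|\rho-\rho*\delta_L\|\ \to\ 0 .
\end{equation}
Now $(\rho*U)'=(\rho-\rho*\delta_L)/L$. Comparing both $\rho*U$ and $\rho*\gamma_\infty$ with
$\rho*U*\gamma_\infty$, and using \eqref{shift} and Lemma~\ref{smooth}(ii), we obtain
\begin{equation}\label{flat}
  \|\rho*U-\rho*\gamma_\infty\|\ \le\ (H/L)\|\rho-\rho*\delta_L\|+L/m\ \to\ 0 .
\end{equation}

\medskip\noindent{\it Step 2: a regeneration time shortly before $t$.}
Call an excursion {\it marked\/} if it is fatal or longer than $L/2$, and let
$\psi^*T_s$ be the probability of this. Then $\psi(L/2)\le\psi^*\le\psi(L/2)+\lambda$, so that
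$\psi^*\to\psi_\infty$. Marked excursions begin at rate $\kappa:=\psi^*/a$ while $X^s$ is in~$s$.
The path of $X^s$ alternates between waiting periods, of lengths~$W_i$, and marked
excursions, of lengths~$Y_i^*$, all of them independent. Each marked excursion is fatal
with probability $\lambda/\psi^*$. A waiting period consists of an exponential time in~$s$,
of mean $1/\kappa$, and of the unmarked excursions begun during that time. The moments
of a compound Poisson sum thus give
\begin{gather*}
  \E W_1\le G(L/2)/\psi^*\to0,\qquad \E W_1^2\le2(\E W_1)^2+\E W_1,\\
  \E(W_1+Y_1^*)=1/\psi^*,\qquad \E(Y_1^*)^2\le2H/\psi^* .
\end{gather*}
Let $N:=\lfloor(1-\e)\psi^*t\rfloor$ and $S:=\sum_{i\le N}(W_i+Y_i^*)$, and let $E$ be the
event that none of the first $N$ marked excursions is fatal. Then
$\pr[E]\to e^{-(1-\e)w}$. By Chebyshev's inequality, $S/t\to1-\e$ in probability, and
this remains true under $\sigma:=\law(S\,|\,E)$.

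For $B\subset C$, define $\phi$ as in the proof of Theorem~\ref{main}. On $E$, we have
$X(S)=s$. We apply \eqref{kill} to the time $t-S$ that remains, which is in $[0,2\e t]$
with probability tending to one, and note that $\phi(y)\ge\int\phi(y+x)\,\rho(dx)$ for
$y\ge0$. This gives
\[
  P_t(B)\ \ge\ e^{-w}\int\phi\,d(\sigma*\rho)-\lambda F(2\e t)-o(1),
\]
where $\lambda F(2\e t)\le3\e w+o(1)$, by~\eqref{F}. On the other hand, starting $X^s$ in
equilibrium at an independent time with distribution~$\sigma$ shows that
\[
  \pi^s(B)\ \le\ \int\phi\,d(\sigma*\rho*\gamma_\infty)+(\sigma*\rho*\gamma_\infty)(t,\infty).
\]
By Markov's inequality, the last term is at most $2(H+m)/(\e t)+o(1)=2\e+o(1)$. The
errors are uniform in~$B$. Since $\pi^s$ is concentrated on~$C$, we conclude that
\begin{equation}\label{reduce}
  \dtv(P_t,\pi^s)\ \le\ \bigl\|(\sigma*\rho*\gamma_\infty-e^{-w}\sigma*\rho)^+\bigr\|+(2+3w)\e+o(1).
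\end{equation}

\medskip\noindent{\it Step 3: $\sigma$ has a normal component.}
Let $v:=(1-2\e)uL$ and $\NN_v:=N(0,v)$. We show that there are probability measures
$\tilde\sigma$ such that
\begin{equation}\label{gauss}
  \|\sigma*\rho-\tilde\sigma*\NN_v*\rho\|\ \to\ 0 .
\end{equation}
We have $\pr[W_1>y]=\E e^{-\kappa\ell(y)}$, where $\ell(y)$ is the time spent in~$s$ during
$[0,y]$ by the process with its marked excursions deleted. As
$0\le\ell(y+x)-\ell(y)\le x$, the function $g(y):=-\log\pr[W_1>y]$ is Lipschitz with
constant~$\kappa$, and $g(W_1)$ has the standard exponential distribution. Put
$\beta:=\sqrt{\E W_1}$. Then $\beta\to0$ and $\pr[W_1>\beta]\le\beta$, so that
\[
  \var(W_1\,|\,W_1\le\beta)\ \ge\ \kappa^{-2}\var(g(W_1)\,|\,W_1\le\beta)\ =\ (1+o(1))\kappa^{-2}.
\]
The $W_i$ are independent of $E$ and of the~$Y_i^*$. Condition on~$E$, on the $Y_i^*$,
on the set of indices $i\le N$ for which $W_i>\beta$, and on the values of these~$W_i$.
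Then $S$ is a constant plus a sum of independent random variables with values in
$[0,\beta]$. Their number, divided by~$N$, tends to one in probability. By~\eqref{limits},
\[
  N\kappa^{-2}\ \to\ (1-\e)u/\psi_\infty\ \ge\ (1-\e)uL\ >\ v .
\]
So, with probability tending to one, the conditional variance of $S$ exceeds~$v$. Its
conditional distribution is then within Wasserstein distance $3\beta$ of the convolution
of $\NN_v$ with another normal distribution. By \eqref{holder} and Jensen's inequality,
these two distributions differ in norm by at most $K\sqrt{3\beta}$ after convolution
with~$\rho$. Averaging over the conditioning proves~\eqref{gauss}.

\medskip\noindent{\it Step 4: reduction modulo $L$.}
Let $\chi$ be a fixed distribution with finite mean, and let $\chi^\circ$ be its
reduction modulo~$L$, a distribution on $[0,L)$. By~\eqref{period},
\[
  \|\rho*\chi-\rho*\chi^\circ\|\ \le\ \|\rho-\rho*\delta_L\|\int\bigl|\lfloor y/L\rfloor\bigr|\,\chi(dy)\ \to\ 0 .
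\]
Now $(\NN_v*U)^\circ=U$, and $\NN_v^\circ$ has density $L^{-1}\vartheta_{v/L^2}(y/L)$. Together
with \eqref{flat} and~\eqref{gauss}, this shows that
\[
  \|\sigma*\rho*\gamma_\infty-\tilde\sigma*\rho*U\|\to0,\qquad
  \|\sigma*\rho-\tilde\sigma*\rho*\NN_v^\circ\|\to0 .
\]
Convolution with a probability measure does not increase the mass of the positive
part of a signed measure. Hence the first term in \eqref{reduce} is at most
\[
  \|(U-e^{-w}\NN_v^\circ)^+\|+o(1)=\EE(v/L^2,w)+o(1)\ \le\ \EE((1-2\e)u,w)+o(1),
\]
because $L\le1$. Letting $\e\to0$ completes the proof of Part~(i).

\medskip
For Part~(ii), let $l\to\infty$ through the integers, and put $n:=l^3$ and $t:=ul^2$. Take
$C=\{s,1,\dots,n\}$, with rates
\[
  q_{s1}=l,\qquad q_{s0}=w/(ul),\qquad q_{12}=\dots=q_{n-1,n}=q_{ns}=n .
\]
Then $a=1/(1+l)$, $H\to1/2$ and $\lambda=aq_{s0}$, so the parameters have the required
limits. The process $X^s$ is the chain with $q_{s0}=0$, and $X$ is obtained by killing it
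at rate $q_{s0}$ while it is in~$s$. The time that $X^s$ spends in~$s$ up to~$t$ is
asymptotic in probability to $t/l$. Hence $P_t(B)=e^{-w}R_t(B)+o(1)$, uniformly in
$B\subset C$.

Give the state $k$ the phase $k/n$ modulo~$1$, and give $s$ the phase zero. Under
$\pi^s$, the phase is asymptotically uniform. The circuits of~$X^s$ have mean length
$1+1/l$ and variance $l^{-2}+l^{-3}$. Let $M:=\lfloor t/(1+1/l)\rfloor$, let $S_M$ be the time
at which the $M$-th circuit ends, and let $y_l:=t-\E S_M\in[0,2)$. By the central limit
theorem, $t-S_M-y_l$ converges in distribution to $N(0,u)$. During any fixed number of
circuits before and after~$S_M$, the stays in~$s$ are asymptotically negligible, and the
phase advances at asymptotically unit speed. Thus the phase of $X^s(t)$ differs from
$t-S_M$, modulo~$1$, by an amount tending to zero in probability. For
$B:=\{1\le k\le n\colon e^{-w}\vartheta_u(k/n-y_l)<1\}$, it follows that
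$\pi^s(B)-P_t(B)\to\EE(u,w)$. Part~(i) gives the matching upper bound.
\end{proof}

The value of $c$ in the proof of Theorem~\ref{main} is very poor.
Theorem~\ref{sharp} identifies the true exponent when $a$ is small.

\begin{corollary}\label{exponent}
For each $c'<\pi^2$, there are $K<\infty$ and $a_0>0$ such that, whenever Condition~C holds
with $H<\infty$ and $a\le a_0$,
\[
  \dtv(\law_s(X(t)),\pi^s)\ \le\ 2\lambda t+K\bigl\{H/t+e^{-c'a^2t/H}\bigr\}
  \qquad\text{for all }t>0 .
\]
This is false for every $c'>\pi^2$.
\end{corollary}

\begin{proof}
Take $u$ large, $\theta:=2e^{-2\pi^2u}$, $t_0:=2Hu/a^2$ and $h:=16H$. Apply
Theorem~\ref{sharp}(i) to the process~$X^s$, which has the same $\pi^s$, $a$ and $H$ as~$X$,
but has $\lambda=0$. By~\eqref{Easymp}, $\Delta(t_0)\le\theta/2$ for all small enough~$a$.
Lemma~\ref{boost} then gives
\[
  \Delta(t)\ \le\ \theta^{-1}\exp\Bigl\{-(1-\e)\,\frac{2\pi^2u-\log2}{2(u+8a^2)}\,\frac{a^2t}H\Bigr\}
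  +\frac{16H}{\e t}.
\]
The coefficient of $a^2t/H$ exceeds $c'$ if $u$ is large and $\e$ is small. The bound now
follows from \eqref{F} and~\eqref{kill} if $t\ge2h$, and it is trivial for $t<2h$ if
$K\ge32$. For $c'>\pi^2$, it is contradicted by \eqref{Easymp} and
Theorem~\ref{sharp}(ii), with $w=0$ and $u$ large.
\end{proof}

\remark
The term $H/t$ is also needed, however large $t$ may be. Given $l\ge1$ and $t\ge2000$,
take $C=\{s,1,2\}$, with rates $q_{s1}=l$, $q_{1s}=1$, $q_{s2}=l/t^2$ and $q_{2s}=1/t$. Then
$a\asymp1/l$, $H=2al\le2$ and $\pi^s(2)=H/2t$. Using \eqref{F} with $h=32$ on each half
of $[0,t]$,
\[
  \frac{P_t(2)}{\pi^s(2)}=\frac1t\int_0^te^{-(t-y)/t}\,dF(y)
  \ \le\ (1+e^{-1/2})\,\frac87\Bigl(\frac12+\frac{32}t\Bigr)\ <\ 0.95 .
\]
Hence $\dtv(P_t,\pi^s)\ge H/40t$. Here $\lambda=0$, but a small enough rate $q_{s0}>0$ changes
both sides by as little as we please.

\remark
The proof of Theorem~\ref{sharp} gives no rate for $\e_0(a)$. Its optimality is that of
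a worst case over all processes with given $a$, $H$ and~$\lambda$, and a particular process
may reach quasi-equilibrium much sooner than $H/a^2$. The integral in~\eqref{Theta} can
detect this, as the next section shows.

\section{Birth and death processes}\label{s:bd}

We return to the process~\eqref{ricker}. Write $b_j$ and $d_j$ for its birth and death
rates in state~$j$, let $x_*:=\alpha^{-1}\log(b/d)$, and take $s:=\lfloor Ax_*\rfloor$. Limits
are as $A\to\infty$, and implied constants depend only on $b$, $d$ and~$\alpha$.

\begin{theorem}\label{bd}
For the process \eqref{ricker}, $\lambda\asymp A^{1/2}e^{-\alpha x_*^2A/2}$ and $H=O(1)$, and $h$
can be chosen so that $\Theta=O(1)$. Hence
\[
  \dtv(\law_s(X(t)),\pi^s)=O(\lambda t+1/t).
\]
For $t=t(A)$, the distance tends to zero if and only if $t\to\infty$ and $\lambda t\to0$.
\end{theorem}

\begin{proof}
Let $g_j:=b_1\cdots b_{j-1}/(d_2\cdots d_j)$ and $S_j:=\sum_{i=1}^j1/(g_id_i)$. Direct
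calculation gives $S_s\asymp1$, $q_s\asymp A$ and
\begin{equation}\label{gj}
  g_s\asymp A^{-1}e^{\alpha x_*^2A/2},\qquad
  g_j/g_s\asymp(A/j)\exp\{-\alpha(j-Ax_*-\tfrac12)^2/2A\}.
\end{equation}
The standard formulae for birth and death processes ([BP], Section~3) give
\[
  \pi^s(k)=a\,\frac{g_k}{g_s}\,\frac{S_{k\wedge s}}{S_s},\qquad \lambda=\frac a{g_sS_s}.
\]
Thus $a\asymp T_s\asymp A^{-1/2}$, and $\lambda$ has the stated order. Bounding $T_k$ by the mean
time for the process reflected at~$1$ to reach~$s$, we have
\[
  H\ \le\ \frac a{g_s}\biggl\{\sum_{j>s}\frac{(\sum_{i\ge j}g_i)^2}{g_jd_j}
       +\sum_{j<s}\frac{(\sum_{i\le j}g_i)^2}{g_jb_j}\biggr\}.
\]
By~\eqref{gj}, the inner sums are $O(g_j\sqrt A)$ for $j\ge s/2$, and the terms with $j<s/2$
make an exponentially small contribution. So $H=O(a\sum_jg_j/g_s)=O(1)$, and we can take
$h\ge1$ to be a constant.

To estimate $\psi$, let $1\le r\le2\sqrt A$ be an integer. Within distance $2r$ of~$s$, we
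have $g_jd_j\asymp g_sd_s$. Hence an excursion reaches distance $r$ from~$s$ with probability
of exact order $1/r$, and the mean time that it spends within distance~$r$ is $O(r/A)$.
It follows that
\[
  \pr_s[Y>x]=O\bigl(1/r+r/(Ax)\bigr).
\]
Taking $r=\lceil\sqrt{Ax}\,\rceil$ shows that $\psi(x)=O(x^{-1/2})$ for $0<x\le1$.

In the same region, the drift of $X$ is $O(r)$ and its jump rate is $O(A)$. By Doob's
inequality, the probability that $X$, started at distance $r$ from~$s$, moves by $r$
within time~$x$ is $O(x^2+Ax/r^2)$. This is at most $1/2$ if $r=\lceil K\sqrt{Ax}\,\rceil$ and
$x\le x_0$, where $K$ is a large constant and $x_0\le K^{-2}$ is a small one. Therefore
$\psi(x)\asymp x^{-1/2}$ for $1/A\le x\le x_0$.

Now $G(x)\ge a+\e x\{\psi(\e x)-\psi(x)\}$ for $0<\e<1$. Fix $\e$ small enough, and use the
first term for $x\le1/(\e A)$ and the second for larger~$x$. This shows that
$1/G(x)=O(x^{-1/2})$ for $0<x\le x_0$. The integrand in \eqref{Theta} is thus $O(x^{-3/4})$
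on $(0,x_0]$, and it is non-increasing. Hence $\Theta=O(1)$, and the bound follows
from~\eqref{main1}.

If $\lambda t$ is bounded away from zero, then so is the distance, by \eqref{main2} with
$t'=\lambda^{-1/2}$. If $t$ has a finite limit, the central limit theorem of Kurtz (1971)
shows that $A^{-1/2}(X(t)-s)$ is asymptotically normal, with variance strictly less
than $1/\alpha$. Under $\pi^s$, by~\eqref{gj}, the limit is normal with variance $1/\alpha$. So the
distance does not tend to zero in this case either.
\end{proof}

The order of the relaxation time here is as expected from the results of Barbour,
Brightwell \& Luczak (2025). The point of the example is that it can be read off from a
bound valid for all chains, using only the distribution of the length of an excursion.
For density dependent processes in several dimensions, where a single state is visited
much more rarely, we do not claim to match their estimates.

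\begin{thebibliography}{99}

\bibitem{A82}
{\sc D.\ J.\ Aldous} (1982)
Some inequalities for reversible Markov chains.
{\em J.\ London Math.\ Soc.\ (2)\/} {\bf 25}, 564--576.

\bibitem{BBL25}
{\sc A.\ D.\ Barbour, G.\ Brightwell \& M.\ Luczak} (2025)
Convergence to equilibrium for density dependent Markov jump processes.
arXiv:2505.12926.

\bibitem{BP10}
{\sc A.\ D.\ Barbour \& P.\ K.\ Pollett} (2010)
Total variation approximation for quasi-stationary distributions.
{\em J.\ Appl.\ Probab.\/} {\bf 47}, 934--946.

\bibitem{BP12}
{\sc A.\ D.\ Barbour \& P.\ K.\ Pollett} (2012)
Total variation approximation for quasi-equilibrium distributions, II.
{\em Stoch.\ Proc.\ Appl.\/} {\bf 122}, 3740--3756.
Results are quoted from the arXiv version of May 2011.

\bibitem{CCM16}
{\sc J.-R.\ Chazottes, P.\ Collet \& S.\ M\'el\'eard} (2016)
Sharp asymptotics for the quasi-stationary distribution of birth-and-death processes.
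{\em Probab.\ Theory Rel.\ Fields\/} {\bf 164}, 285--332.

\bibitem{CCM19}
{\sc J.-R.\ Chazottes, P.\ Collet \& S.\ M\'el\'eard} (2019)
On time scales and quasi-stationary distributions for multitype birth-and-death processes.
{\em Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\/} {\bf 55}, 2249--2294.

\bibitem{CGS11}
{\sc L.\ H.\ Y.\ Chen, L.\ Goldstein \& Q.-M.\ Shao} (2011)
{\em Normal approximation by Stein's method.\/} Springer, Heidelberg.

\bibitem{DS65}
{\sc J.\ N.\ Darroch \& E.\ Seneta} (1965)
On quasi-stationary distributions in absorbing discrete-time finite Markov chains.
{\em J.\ Appl.\ Probab.\/} {\bf 2}, 88--100.

\bibitem{D67}
{\sc R.\ M.\ Dudley} (1967)
The sizes of compact subsets of Hilbert space and continuity of Gaussian processes.
{\em J.\ Funct.\ Anal.\/} {\bf 1}, 290--330.

\bibitem{FMNSS16}
{\sc R.\ Fernandez, F.\ Manzo, F.\ R.\ Nardi, E.\ Scoppola \& J.\ Sohier} (2016)
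Conditioned, quasi-stationary, restricted measures and escape from metastable states.
{\em Ann.\ Appl.\ Probab.\/} {\bf 26}, 760--793.

\bibitem{FKMP95}
{\sc P.\ A.\ Ferrari, H.\ Kesten, S.\ Mart\'{\i}nez \& P.\ Picco} (1995)
Existence of quasi-stationary distributions. A renewal dynamical approach.
{\em Ann.\ Probab.\/} {\bf 23}, 501--521.

\bibitem{HYZ26}
{\sc T.\ Hou, K.\ Yan \& D.\ Zhou} (2026)
Quasi-stationary distributions and sharp metastable asymptotics for birth--death
processes with a strong Allee effect. arXiv:2609.31807.

\bibitem{K72}
{\sc J.\ F.\ C.\ Kingman} (1972)
{\em Regenerative phenomena.\/} Wiley, London.

\bibitem{K71}
{\sc T.\ G.\ Kurtz} (1971)
Limit theorems for sequences of jump Markov processes approximating ordinary
differential processes.
{\em J.\ Appl.\ Probab.\/} {\bf 8}, 344--356.

\bibitem{L02}
{\sc T.\ Lindvall} (2002)
{\em Lectures on the coupling method.\/} Dover, New York.

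\bibitem{O12}
{\sc R.\ I.\ Oliveira} (2012)
Mixing and hitting times for finite Markov chains.
{\em Electr.\ J.\ Probab.\/} {\bf 17}, Paper no.\ 70.

\bibitem{PR11}
{\sc E.\ A.\ Pek\"oz \& A.\ R\"ollin} (2011)
New rates for exponential approximation and the theorems of R\'enyi and Yaglom.
{\em Ann.\ Probab.\/} {\bf 39}, 587--608.

\bibitem{PS15}
{\sc Y.\ Peres \& P.\ Sousi} (2015)
Mixing times are hitting times of large sets.
{\em J.\ Theoret.\ Probab.\/} {\bf 28}, 488--519.

\bibitem{SW11}
{\sc R.\ L.\ Schilling \& J.\ Wang} (2011)
On the coupling property of L\'evy processes.
{\em Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\/} {\bf 47}, 1147--1159.

\bibitem{vD91}
{\sc E.\ A.\ van Doorn} (1991)
Quasi-stationary distributions and convergence to quasi-stationarity of birth-death
processes.
{\em Adv.\ Appl.\ Probab.\/} {\bf 23}, 683--700.

\bibitem{Z16}
{\sc G.\ A.\ Zverkina} (2016)
On strong bounds of rate of convergence for regenerative processes.
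arXiv:1608.02243.

\end{thebibliography}
\end{document}
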